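\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\spec}{\operatorname{spec}}
\newcommand{\prim}{\operatorname{prim}}
\newcommand{\rat}{\operatorname{rat}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title[Centralizing Hopf Algebra Extensions]{Centralizing Hopf Algebra Extensions\\ without Finiteness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any Hopf algebra that is a centralizing extension, finite or not, of a right coideal subalgebra $A$, and let $X$ be the character group of $H/HA^+$. We prove that every nonempty fiber of $\spec H\to\spec A$ is an $X$-orbit as soon as the fiber over $A^+$ is one. Letzter proved this for finite noetherian extensions. Over an algebraically closed field of cardinality greater than $\dim H$, the same criterion holds for rational ideals, and it holds for primitive ideals when $H$ is noetherian; here $X$ may have positive dimension. Over such a field we also describe the fibers with no hypothesis on $H/HA^+$: two rational ideals of $H$ lie in the same fiber exactly when they are related by tensoring with rational ideals of $H/HA^+$.
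\end{abstract}

\maketitle

\section{Introduction}

The fibers of a surjective morphism of affine algebraic groups are the cosets of its kernel, whatever the dimension of that kernel. In terms of the coordinate rings $A\subset H$, the kernel is the character group $X$ of $\Hb=H/HA^+$, where $A^+$ is the augmentation ideal of $A$. Translation by $X$ is given by winding automorphisms of $H$, and these make sense when $H$ is not commutative. Letzter \cite[2.9]{Le} considered a noetherian Hopf algebra $H$ that is a finite centralizing extension of a right coideal subalgebra $A$. He proved that the fibers of $\spec H\to\spec A$, or equivalently those of $\prim H\to\prim A$, are the $X$-orbits exactly when the fiber over $A^+$ is an $X$-orbit. His theorem corresponds to morphisms with finite kernel. The purpose of this paper is to treat arbitrary kernels, in arbitrary Hopf algebras.

In the closest related work, $\Hb$ is again finite dimensional. Montgomery and Schneider \cite{MS} studied prime ideals in faithfully flat Galois extensions for a finite dimensional Hopf algebra, and Wilson \cite{Wil} did the same for primitive ideals. For affine $H$ finite over a central Hopf subalgebra, over an algebraically closed field, the orbit theorem appears in \cite[III.4.11]{BG}. In that setting Mi, Wu, and Yakimov \cite[Theorem A(a)]{MWY} removed the assumption on the fiber over $A^+$: if $M$ and $N$ are irreducible modules in one fiber, then $N$ is a factor of $V\otimes M$ for some irreducible $\Hb$-module $V$. For infinite kernels our model is the transitivity theorem for algebraic groups acting on rational ideals, due to M{\oe}glin--Rentschler, Vonessen, and Lorenz; see \cite[Theorem 1]{Lo}. That theorem concerns coactions of commutative Hopf algebras, whereas $\Hb$ will be arbitrary.

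To state the results, let $H$ be any Hopf algebra over a field $k$, and let $A$ be a right coideal subalgebra such that $H$ is generated as an $A$-module by elements centralizing $A$. For instance, $A$ may be any central Hopf subalgebra. No chain condition, finite generation, flatness, or bijectivity of the antipode is assumed. For ideals $\fp$ of $\Hb$ and $P$ of $H$, let $\fp\wedge P$ denote the annihilator of the left $H$-module $\Hb/\fp\otimes H/P$.

(a) The nonempty fibers of $\spec H\to\spec A$ are the $X$-orbits if and only if the fiber over $A^+$ is an $X$-orbit (2.6). Thus, for prime ideals, both ``noetherian'' and ``finite'' can be deleted from Letzter's theorem.

Now suppose that $k$ is algebraically closed and that $\dim H<|k|$, as is the case for every countably generated complex Hopf algebra.

(b) Rational ideals $P$ and $P'$ of $H$ have the same contraction to $A$ if and only if $\fp\wedge P\subseteq P'$ and $\fp'\wedge P'\subseteq P$ for some rational ideals $\fp$ and $\fp'$ of $\Hb$ (3.2). Nothing is assumed here about $\Hb$. It follows that (a) holds for rational ideals. It also follows that finite dimensional irreducible $\Hb$-modules act transitively on each fiber when $\Hb$ satisfies a polynomial identity, even if $H$ does not (3.3).

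(c) If $H$ is noetherian, then the nonempty fibers of $\prim H\to\spec A$ are the $X$-orbits if and only if all irreducible $\Hb$-modules have dimension one. More generally, this is true over any algebraically closed field, provided that the primitive ideals of $H$ are rational and the Jacobson radical of $\Hb$ is locally nilpotent (3.5).

The analog of (a) for primitive ideals is false without some such proviso, and the two standing hypotheses on $A$ cannot be omitted; see (4.2). Two questions that we have not settled are recorded in (4.3).

As in \cite{Le}, the proofs start from the bimodule $H/P'\otimes_AH/P$. There an eigenvector is found for the adjoint action on a finite dimensional subspace. No such subspace is available here, and we work instead with an action of $\Hb$ that commutes with the left action of $H$.

\section{Centralizing Hopf Algebra Extensions}

This section deals with prime ideals, and its goal is (2.6).

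\subsection{Preliminaries}
The base field $k$ is arbitrary.

(i) Throughout Sections 2 and 3, $H$ is a Hopf algebra with comultiplication $\Delta(h)=\sum h_1\otimes h_2$, counit $\varepsilon$, and antipode $S$. We fix a subalgebra $A$ with $\Delta(A)\subseteq A\otimes H$. We assume that the extension is \emph{centralizing}, meaning that the centralizer of $A$ generates $H$ as an $A$-module. Then $HI=IH$ for every ideal $I$ of $A$, and so prime ideals of $H$ contract to prime ideals of $A$.

(ii) Let $A^+=A\cap\ker\varepsilon$. For $a\in A^+$ we have $\Delta(a)\in1\otimes a+A^+\otimes H$, and the antipode axiom gives $S(a)\in A^+H$. Hence $HA^+=A^+H$ is a Hopf ideal. Set $\Hb=H/HA^+$, and let
$$\rho\colon H\to\Hb\otimes H,\qquad h\mapsto\sum\overline{h_1}\otimes h_2 .$$
This is an algebra homomorphism, and $\rho(a)=1\otimes a$ for $a\in A$. The fiber of $\spec H\to\spec A$ over $A^+$ is identified with $\spec\Hb$.

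(iii) Let $X$ be the group of characters of $\Hb$, that is, of characters of $H$ agreeing with $\varepsilon$ on $A$. It acts on $H$ through the winding automorphisms $\sigma_\chi(h)=\sum\chi(h_1)h_2$. These fix $A$ pointwise, so each $X$-orbit in $\spec H$ lies within one fiber. Since $\varepsilon\circ\sigma_\chi=\chi$, the orbit of $\ker\varepsilon$ consists of all ideals of codimension one that contain $A^+$.

(iv) Let $I$ and $I'$ be ideals of $H$ with $\sigma_\chi^{-1}(I)\subseteq I'$ and $\sigma_{\chi'}^{-1}(I')\subseteq I$. Then $\sigma_\chi^{-1}(I)=I'$. Indeed, $H$ is the union of its finite dimensional subcoalgebras $U$, each $U$ is stable under winding automorphisms, and
$$\dim(I\cap U)=\dim(\sigma_\chi^{-1}(I)\cap U)\leq\dim(I'\cap U)\leq\dim(I\cap U).$$

(v) For ideals $\fa$ of $\Hb$ and $I$ of $H$, put
$$\fa\wedge I=\rho^{-1}(\fa\otimes H+\Hb\otimes I).$$
If $V$ is an $\Hb$-module and $M$ is an $H$-module, then $\ann(V\otimes M)=\ann V\wedge\ann M$. Note that $(\ker\chi)\wedge I=\sigma_\chi^{-1}(I)$ for $\chi\in X$, and that $\fa\wedge\ker\varepsilon$ is the inverse image of $\fa$ in $H$. If $\fa\neq\Hb$, then $(\fa\wedge I)\cap A=I\cap A$, by (ii).

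\subsection{}
Extended centroids will take the place of Goldie's theorem. Proofs of the following facts can be found in \cite[\S1]{Lo}. Let $R$ be a prime algebra, with extended centroid $C(R)$ and central closure $\widetilde R=RC(R)$.

(i) $C(R)$ is a field, and $\widetilde R$ is a prime ring whose center and extended centroid both equal $C(R)$. For each nonzero $q\in\widetilde R$ there is an ideal $D$ of $R$ with $0\neq qD\subseteq R$.

(ii) (Martindale; see \cite[Lemma 3]{Lo}.) For any $C(R)$-algebra $Z$, every nonzero ideal of $\widetilde R\otimes_{C(R)}Z$ contains a nonzero element of the form $r\otimes z$.

(iii) If $R\subseteq R_1$ is a centralizing extension of prime algebras, then the inclusion extends to a homomorphism $\widetilde R\to\widetilde R_1$ carrying $C(R)$ into $C(R_1)$ \cite[Lemma 4]{Lo}. This homomorphism is injective, by (i).

(iv) A prime ideal $P$ of $H$ is \emph{rational} if $C(H/P)=k$, and $\rat H$ denotes the set of rational ideals. When $H$ is noetherian, $C(H/P)$ is the center of the Goldie quotient ring of $H/P$. If $k$ is algebraically closed and $\dim H<|k|$, then every primitive ideal of $H$ is rational \cite[1.7.2]{Lo}.

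\subsection{}
Until the end of (2.5), fix prime ideals $P$ and $P'$ of $H$ with $P\cap A=P'\cap A$. Write $R=H/P$ and $R'=H/P'$.

\begin{lemma}
The map $R'\to R'\otimes_AR$, $r'\mapsto r'\otimes1$, is injective.
\end{lemma}

\begin{proof}
Let $F=A/(P\cap A)$ and $C=C(F)$. By (2.2iii), $\widetilde F$ embeds in both $\widetilde R$ and $\widetilde{R'}$, and $C$ is central in each. Let $Z$ be the centralizer of $F$ in $\widetilde R$. Multiplication is a surjective ring homomorphism $\widetilde F\otimes_CZ\to\widetilde R$. If its kernel were nonzero, (2.2ii) would give nonzero elements $f\in\widetilde F$ and $z\in Z$ with $fz=0$. Then $f\widetilde Rz=Zfz\widetilde F=0$, which is impossible in a prime ring. Hence $\widetilde R\cong\widetilde F\otimes_CZ$.

A $C$-linear projection of $Z$ onto $C$ now yields a left $\widetilde F$-linear map $\tau\colon\widetilde R\to\widetilde F$ with $\tau(1)=1$. The map $R'\otimes_AR\to\widetilde{R'}$ given by $r'\otimes r\mapsto r'\tau(r)$ is well defined, and it sends $r'\otimes1$ to $r'$.
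\end{proof}

\subsection{}
Let $E$ be the algebra $\Hb\otimes R$, and let $\rho_P\colon H\to E$ be the homomorphism induced by $\rho$. Set
$$T=E/\rho_P(P')E,$$
and let $e$ be the coset of $1$. Then $T$ is an $H$-$E$-bimodule, with
$$T=eE,\qquad P'T=0,\qquad xe=e\rho_P(x)\quad\text{for }x\in H.$$
For an ideal $\fa$ of $\Hb$, let $T\fa$ denote the sub-bimodule $T(\fa\otimes1)=e(\fa\otimes R)$, and let $L(\fa)$ be the annihilator in $H$ of $T/T\fa$. Since $T=eE$, this ideal is determined by the single element $e$:
$$L(\fa)=\{x\in H\mid xe\in T\fa\}.\eqno(*)$$

\begin{lemma}
{\rm(i)} $L(0)=P'$.

{\rm(ii)} $\fa\wedge P\subseteq L(\fa)$ and $L(\fa)L(\fb)\subseteq L(\fa\fb)$, for all ideals $\fa$ and $\fb$ of $\Hb$.

{\rm(iii)} $L$ preserves inclusions and unions of chains.
\end{lemma}

\begin{proof}
(i) We use the formula for the inverse of the Galois map. Define
$$\psi\colon E\to R'\otimes_AR,\qquad\overline h\otimes r\mapsto\sum h_1\otimes S(h_2)r.$$
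This is well defined. Indeed, if $a\in A^+$, then the elements $a_1$ can be taken in $A$, and so
$$\sum h_1a_1\otimes S(a_2)S(h_2)r=\sum h_1\otimes a_1S(a_2)S(h_2)r=0.$$
For $x\in H$ we have
$$\psi\bigl(\rho_P(x)(\overline h\otimes r)\bigr)=\sum x_1h_1\otimes S(h_2)S(x_2)x_3r=x\,\psi(\overline h\otimes r).$$
Therefore $\psi$ vanishes on $\rho_P(P')E$, and it induces a left $H$-linear map on $T$ sending $e$ to $1\otimes1$. If $xe=0$, then $x\otimes1=0$ in $R'\otimes_AR$, whence $x\in P'$ by (2.3).

(ii) If $x\in\fa\wedge P$, then $xe=e\rho_P(x)\in e(\fa\otimes R)$. If $x\in L(\fa)$ and $y\in L(\fb)$, then $xyT\subseteq xT\fb\subseteq T\fa\fb$.

(iii) This follows from $(*)$.
\end{proof}

\subsection{}
By (2.4i), (2.4iii), and Zorn's lemma, there is an ideal $\fp$ of $\Hb$ maximal with respect to the property $L(\fp)=P'$. We will say that such an ideal is \emph{attached} to the pair $(P,P')$.

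\begin{proposition}
If $\fp$ is attached to $(P,P')$, then $\fp$ is prime and $\fp\wedge P\subseteq P'$.
\end{proposition}

\begin{proof}
The ideal $\fp$ is proper, since $L(\Hb)=H$. If $\fa$ and $\fb$ strictly contain $\fp$, then $L(\fa)$ and $L(\fb)$ strictly contain the prime ideal $P'$. By (2.4ii), $L(\fa\fb)\not\subseteq P'$, and so $\fa\fb\not\subseteq\fp$. The inclusion $\fp\wedge P\subseteq P'$ is also given by (2.4ii).
\end{proof}

\subsection{}
We can now prove the criterion for prime ideals.

\begin{theorem}
Let $H$ be a Hopf algebra, over any field, that is a centralizing extension of a right coideal subalgebra $A$. The following conditions are equivalent:

{\rm(i)} Every prime ideal of $\Hb$ has codimension one.

{\rm(ii)} The prime ideals of $H$ contracting to $A^+$ form one $X$-orbit.

{\rm(iii)} The nonempty fibers of $\spec H\to\spec A$ are exactly the $X$-orbits in $\spec H$.
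\end{theorem}

\begin{proof}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) follow from (2.1iii). Assume (i), and let $P$ and $P'$ be primes with the same contraction. An ideal attached to $(P,P')$ is prime, so it equals $\ker\chi$ for some $\chi\in X$. By (2.5) and (2.1v), $\sigma_\chi^{-1}(P)\subseteq P'$. In the same way $\sigma_{\chi'}^{-1}(P')\subseteq P$ for some $\chi'\in X$. Now apply (2.1iv).
\end{proof}

When $\Hb$ is finite dimensional, its prime ideals are all primitive, and (i) says that its irreducible modules have dimension one. Since $X$ preserves $\prim H$, we recover the equivalence of all four conditions in \cite[2.9]{Le}, without the noetherian hypothesis.

\subsection{Remarks}
(i) If $X$ has positive dimension, then (2.6i) fails, and orbits should be replaced by strata. Put $(P:X)=\bigcap_\chi\sigma_\chi(P)$. An \emph{$X$-stratum} is a nonempty fiber of the map $P\mapsto(P:X)$ on $\spec H$. \emph{The nonempty fibers of $\spec H\to\spec A$ are the $X$-strata if and only if the fiber over $A^+$ is an $X$-stratum.}

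To see this, note that $(P:X)\cap A=P\cap A$, so each stratum lies in a fiber. If the fiber over $A^+$ is one stratum, then every prime of $\Hb$ contains $\mathfrak n=\bigcap_\chi\ker\chi$. For $P$ and $P'$ in one fiber, (2.5) then gives $(P:X)=\mathfrak n\wedge P\subseteq P'$. Hence $(P:X)\subseteq(P':X)$, and equality follows by symmetry.

(ii) In (2.6) and in (i), the centralizing hypothesis may be replaced by the assumptions that $HA^+$ is an ideal and that $H$ is flat as a right $A$-module. The fibers are then those of $P\mapsto P\cap A$, where $P\cap A$ need not be prime. (For finite dimensional $\Hb$, compare \cite{MS}.)

Indeed, let $Q=P\cap A=P'\cap A$ and $x\in0\wedge P$. The formula for $\psi$ also defines a map $E\to H\otimes_AR$, and it shows that $x\otimes1=0$ there. By flatness, $H/HQ$ embeds in $H\otimes_AR$, so $x\in HQ\subseteq P'$. Zorn's lemma now provides an ideal $\fp$ maximal with $\fp\wedge P\subseteq P'$. It is prime, because $(\fa\wedge P)(\fb\wedge P)\subseteq\fa\fb\wedge P$. This replaces (2.5) in both proofs.

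\section{Rational and Primitive Ideals}

In this section $k$ is algebraically closed. The main results are (3.2) and (3.5).

\subsection{}
Retain the notation of (2.3) and (2.4), and let $\fp$ be attached to $(P,P')$. Put
$$B=\Hb/\fp,\qquad W=T/T\fp,$$
and write $e$ also for the image of $e$ in $W$. Then $W=e(B\otimes R)$ is an $R'$-$(B\otimes R)$-bimodule, and $xe\neq0$ for every nonzero $x\in R'$. For a nonzero ideal $J$ of $B$, let $I_J$ denote the annihilator in $R'$ of $W/WJ$. The maximality of $\fp$ says that $I_J\neq0$. We use this to transfer properties from $R'$ to $B$.

\begin{lemma}
{\rm(i)} If $R'$ has no nonzero nil ideal, then $B$ has no nonzero locally nilpotent ideal.

{\rm(ii)} If $P'$ is rational, then $W$ is a faithful $R'\otimes B^{\rm op}$-module under the action $(x\otimes b).w=xwb$.

{\rm(iii)} If $P'$ is rational and $\dim H<|k|$, then $\fp$ is rational.
\end{lemma}

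\begin{proof}
(i) Let $J$ be a nonzero locally nilpotent ideal of $B$, and let $x\in I_J$. Then $xe=ey$ for some $y\in J\otimes R$, and so $x^ne=ey^n$ for all $n$. The element $y$ involves only finitely many elements of $J$, so it is nilpotent. Thus $x$ is nilpotent, and $I_J$ is a nonzero nil ideal.

(ii) If $W$ is unfaithful, then by (2.2ii) there are nonzero elements $x\in R'$ and $b\in B$ with $xWb=0$. For $J=BbB$ we obtain $xI_JW\subseteq xWJ=0$. Hence $xI_J=0$, contradicting the primeness of $R'$.

(iii) We adapt Amitsur's cardinality argument. Suppose that $c\in C(B)\setminus k$. Then $c$ is transcendental over $k$. Choose a nonzero ideal $D$ of $B$ with $cD\subseteq B$. For each $\lambda\in k$, the set $(c-\lambda)D$ is a nonzero ideal of $B$. Hence there is a nonzero $x_\lambda\in R'$ such that
$$x_\lambda e=\sum_iw_{\lambda i}\bigl((c-\lambda)d_{\lambda i}\bigr),\qquad\text{with }w_{\lambda i}\in W,\ d_{\lambda i}\in D.$$
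Put $z_\lambda=\sum_iw_{\lambda i}d_{\lambda i}\in W$. Since $\dim W\leq\dim(H\otimes H)<|k|$, there is a relation $\sum_{\lambda\in\Lambda}\alpha_\lambda z_\lambda=0$, where $\Lambda$ is a nonempty finite subset of $k$ and the scalars $\alpha_\lambda$ are nonzero.

Let $g(t)=\prod_{\lambda\in\Lambda}(t-\lambda)$ and $g_\lambda(t)=g(t)/(t-\lambda)$. Choose a nonzero $b\in D^{|\Lambda|}$. Then $g(c)b$ and all of the $g_\lambda(c)b$ lie in $B$. Consider
$$u=\sum_{\lambda\in\Lambda}\alpha_\lambda x_\lambda\otimes g_\lambda(c)b\in R'\otimes B^{\rm op}.$$
The polynomials $g_\lambda$ are linearly independent, $c$ is transcendental, and $C(B)$ is a field. So the elements $g_\lambda(c)b$ are linearly independent, and $u\neq0$. On the other hand, for $v\in B$,
$$u.(ev)=\sum_{\lambda,i}\alpha_\lambda w_{\lambda i}\bigl((c-\lambda)d_{\lambda i}\,v\,g_\lambda(c)b\bigr)=\Bigl(\sum_\lambda\alpha_\lambda z_\lambda\Bigr)\bigl(v\,g(c)b\bigr)=0.$$
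The action of $u$ commutes with the right action of $1\otimes R$, and the elements $ev$ generate $W$ under that action. Thus $u$ annihilates $W$, contradicting (ii).
\end{proof}

\subsection{}
The next result describes the fibers in $\rat H$, whether or not they are $X$-orbits.

\begin{theorem}
Let $H$ be a Hopf algebra that is a centralizing extension of a right coideal subalgebra $A$. Assume that $k$ is algebraically closed and that $\dim H<|k|$. For rational ideals $P$ and $P'$ of $H$, the following conditions are equivalent:

{\rm(i)} $P\cap A=P'\cap A$.

{\rm(ii)} There are rational ideals $\fp$ and $\fp'$ of $\Hb$ such that $\fp\wedge P\subseteq P'$ and $\fp'\wedge P'\subseteq P$.
\end{theorem}

\begin{proof}
Given (i), take $\fp$ attached to $(P,P')$ and $\fp'$ attached to $(P',P)$, and apply (2.5) and (3.1iii). Given (ii), intersect both inclusions with $A$ and use (2.1v).
\end{proof}

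\subsection{}
Restrictions on the fiber over $A^+$ now pass to every fiber.

\begin{corollary}
Retain the hypotheses of {\rm(3.2)}.

{\rm(i)} The nonempty fibers of $\rat H\to\spec A$ are exactly the $X$-orbits in $\rat H$ if and only if the fiber over $A^+$ is an $X$-orbit.

{\rm(ii)} Every rational ideal of $\Hb$ has finite codimension if and only if, for all $P,P'\in\rat H$ with $P\cap A=P'\cap A$, there is a finite dimensional irreducible $\Hb$-module $V$ with $\ann V\wedge P\subseteq P'$. These conditions hold when $\Hb$ satisfies a polynomial identity.

{\rm(iii)} Suppose that the conditions in {\rm(ii)} hold, and let $P$, $P'$, $V$ be as there. Then $\GK H/P=\GK H/P'$. If $H$ is also noetherian of finite Gelfand--Kirillov dimension, then $P'$ is minimal over $\ann V\wedge P$, and distinct rational ideals in one fiber are incomparable.
\end{corollary}

\begin{proof}
(i) If the fiber over $A^+$ is one orbit, then the ideals $\fp$ and $\fp'$ in (3.2) are kernels of characters. Apply (2.1v) and (2.1iv). The converse is trivial.

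(ii) A prime ideal of finite codimension is the annihilator of a finite dimensional irreducible module, so (3.2) gives one implication. For the other, take $P=\ker\varepsilon$ and use (2.1v). Finally, a prime PI algebra with extended centroid $k$ is finite dimensional, by Posner's theorem \cite[13.6.5]{MR}.

(iii) The algebra $H/(\ann V\wedge P)$ embeds in a matrix algebra over $H/P$. Hence
$$\GK H/P'\leq\GK H/(\ann V\wedge P)\leq\GK H/P,$$
and equality holds throughout by symmetry. The remaining assertions follow because a proper factor of a prime noetherian algebra of finite Gelfand--Kirillov dimension has strictly smaller dimension \cite[3.15]{KL}.
\end{proof}

\subsection{}
When the algebras $B$ are commutative, no bound on $\dim H$ is needed. We will use the theorem that a torsor under an affine group scheme over an algebraically closed field has a rational point \cite[Theorem 1.1]{Wib}. For group schemes of finite type this is just the Nullstellensatz, and the following lemma is then a close relative of \cite[Theorem 1]{Lo}.

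\begin{lemma}
Let $P$ and $P'$ be rational ideals of $H$ with $P\cap A=P'\cap A$, and let $\fp$ and $\fp'$ be attached to $(P,P')$ and $(P',P)$. If $\Hb/\fp$ and $\Hb/\fp'$ are commutative, then $\sigma_\chi(P')=P$ for some $\chi\in X$.
\end{lemma}

\begin{proof}
For a commutative algebra $K$, let $\mathbf X(K)$ be the group of algebra homomorphisms $\xi\colon\Hb\to K$. Then $\mathbf X$ is an affine group scheme with $\mathbf X(k)=X$. Each $\xi\in\mathbf X(K)$ defines a $K$-linear automorphism of $K\otimes H$ by
$$\sigma_\xi(b\otimes x)=\sum b\,\xi(\overline{x_1})\otimes x_2 .$$

Let $\xi$ be the projection onto $B=\Hb/\fp$, and suppose that $u=\sum b_i\otimes x_i$ satisfies $\sigma_\xi(u)\in B\otimes P$. In $W$ we then have $\sum x_ieb_i=e\,\sigma_\xi(u)=0$. Since $B$ is commutative, the map $w\mapsto\sum x_iwb_i$ is right $B\otimes R$-linear, so it vanishes on $W$. By (3.1ii), $u\in B\otimes P'$.

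Let $K$ be the field of fractions of $B$. We have shown that $\sigma_\xi^{-1}(K\otimes P)\subseteq K\otimes P'$. As in (2.1iv), it follows that $\dim(P\cap U)\leq\dim(P'\cap U)$ for every finite dimensional subcoalgebra $U$. The ideal $\fp'$ gives the reverse inequality, and therefore $\sigma_\xi(K\otimes P')=K\otimes P$.

So the transporter from $P'$ to $P$ is nonempty. It is a closed subscheme of $\mathbf X$, defined by the vanishing of matrix coefficients of $\sigma_\xi$ and $\sigma_\xi^{-1}$, and it is a torsor under the stabilizer of $P$. Hence it has a $k$-point $\chi$.
\end{proof}

\subsection{}
We turn to primitive ideals.

\begin{theorem}
Let $H$ be a Hopf algebra, over an algebraically closed field $k$, that is a centralizing extension of a right coideal subalgebra $A$. Assume that every primitive ideal of $H$ is rational and that the Jacobson radical of $\Hb$ is locally nilpotent. The following conditions are equivalent:

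{\rm(i)} All irreducible $\Hb$-modules have dimension one.

{\rm(ii)} The primitive ideals of $H$ contracting to $A^+$ form one $X$-orbit.

{\rm(iii)} The nonempty fibers of $\prim H\to\spec A$ are exactly the $X$-orbits in $\prim H$.

Both assumptions hold if $\dim H<|k|$ and $\Hb$ is noetherian or satisfies a polynomial identity. In particular, they hold for every affine noetherian complex Hopf algebra $H$.
\end{theorem}

\begin{proof}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) follow from (2.1iii). Assume (i), so that $\Hb$ is commutative modulo its Jacobson radical $J$. Let $P$ and $P'$ be primitive ideals with the same contraction. A primitive ring has no nonzero nil ideal. So, by (3.1i), the ideals attached to $(P,P')$ and to $(P',P)$ contain $J$. Now (3.4) gives (iii).

If $\dim H<|k|$, then primitive ideals are rational by (2.2iv), and $J$ is nil by Amitsur's theorem \cite[4.20]{La}. Nil ideals are nilpotent in noetherian rings (Levitzki) and locally nilpotent in PI algebras (Kaplansky).
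\end{proof}

\section{Examples}

We first exhibit some infinite extensions to which the theorems apply, and then examine the hypotheses.

\subsection{}
Let $\fg=\fg_0\oplus\fg_1$ be a complex Lie superalgebra, and let $\fz\subseteq\fg_0$ be a central subspace of $\fg$ containing $[\fg_0,\fg_0]$. Let $H=U(\fg)\#\mathbb C[\mathbb Z/2]$ be the associated ordinary Hopf algebra. Then $A=U(\fz)$ is a central Hopf subalgebra, and $\Hb=U(\fg/\fz)\#\mathbb C[\mathbb Z/2]$.

(i) Suppose that $\fg$ is finite dimensional. Then $H$ is affine and noetherian, of finite Gelfand--Kirillov dimension. If $\fg_0$ is not abelian, then $H$ is neither finite over $A$ nor PI. However, $\Hb$ is a finite module over the commutative algebra $U(\fg_0/\fz)$, so it is PI. By (3.3), primitive ideals of $H$ over the same character of $\fz$ are related by tensoring with finite dimensional irreducible $\Hb$-modules, and there are no inclusions among them.

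(ii) Suppose in addition that $[\fg_1,\fg_1]\subseteq\fz$. Then $\fg_1$ generates a nilpotent ideal of $\Hb$, with factor $U(\fg_0/\fz)\otimes\mathbb C[\mathbb Z/2]$. By (3.5), the fibers in $\prim H$ are the orbits of $X=(\fg_0/\fz)^*\times\{\pm1\}$.

(iii) Suppose instead that $\fg_0=\fz$ and that $\fg_1$ is infinite dimensional. Then $H$ is neither noetherian nor finite over $A$. Each element of $\fg_1$ generates an ideal of square zero in $\Hb$, so (2.6i) holds with $X=\{\pm1\}$. Every fiber of $\spec H\to\spec A$ therefore has at most two points.

\subsection{}
(i) The criterion for primitive ideals fails in general, already for commutative $H$ with $\dim H=|k|$. Let $k$ be algebraically closed, let $A$ be a polynomial algebra in $|k|$ variables, and let $H=A[x]$, with all variables primitive. Then $\Hb=k[x]$ is noetherian and satisfies (3.5i), and $X$ acts by $x\mapsto x+\lambda$ for $\lambda\in k$. Since $|k(t)|=|k|$, there is a surjection $A\to k(t)$. Let $\mathfrak m$ be its kernel, and let $a\in A$ map to $t$. The maximal ideals $H\mathfrak m+Hx$ and $H\mathfrak m+H(x-a)$ both contract to $\mathfrak m$, but they lie in different $X$-orbits. So the rationality assumption in (3.5) cannot be dropped, and the bound $\dim H<|k|$ there is sharp.

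(ii) The coideal hypothesis is necessary. Let $H=\mathbb C[x]$, with $x$ primitive, and let $A=\mathbb C[x^2]$. Then $H/HA^+=\mathbb C[x]/(x^2)$, so $X$ is trivial and the fiber over $A^+$ is a point. Yet $(x-1)$ and $(x+1)$ have the same contraction. (This hypothesis is present in \cite[2.9]{Le}. The example shows that it cannot be omitted, as it is in the arXiv version of \cite[2.7]{Le}.)

(iii) The centralizing hypothesis can be traded for the one in (2.7ii), but it cannot simply be removed. Let $H=\mathbb CS_4$, and let $A$ be the group algebra of the subgroup generated by a transposition. The conjugates of that transposition generate $S_4$, so $X$ is trivial and $\ker\varepsilon$ is the only prime ideal containing $A^+$. However, the annihilators of the irreducible modules of dimensions two and three all contract to zero.

\subsection{}
We do not know whether (3.2) remains true without the bound on $\dim H$. By (2.5) and (3.4), it does when $\Hb$ is finite dimensional or when all prime factors of $\Hb$ are commutative. We also do not know whether local nilpotence of the radical can be omitted from (3.5).

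\end{document}
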